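# The Effect of a Second Omitted Variable on Regression Sensitivity Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diegert, Masten, and Poirier (2026a) assess omitted variable bias by bounding the importance of unobservables, relative to endogenous controls, for both the treatment and the outcome. Their joint analysis allows one omitted variable and leaves the general case open. We solve it. With two or more omitted variables, the identified set is described, up to its endpoints, by two explicit quadratic inequalities. Assuming a single omitted variable can overstate the common breakdown point by a factor approaching $\sqrt2$, and other breakdown points by an arbitrarily large factor. The identified set can be disconnected, and we characterize when changing the coefficient's sign is easier than explaining it away. The results extend to instrumental variables and multiple treatments.

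## 1 Introduction

Researchers rarely know how many relevant variables are missing from a regression. Following Altonji, Elder, and Taber (2005) and Oster (2019), they often assess the consequences by comparing selection on unobservables with selection on observables. The theory behind such comparisons is usually developed for one omitted variable. This is often harmless. For Oster's parameter, the omitted variables can be collapsed into one index. For the partial R-squared parameters of Cinelli and Hazlett (2020), one omitted variable is already the worst case.

Diegert, Masten, and Poirier (2026a, hereafter DMP) propose parameters that allow the omitted variables to be correlated with the controls. One parameter, $r_X$, measures relative selection in the treatment equation. The other, $r_Y$, measures it in the outcome equation. DMP derive closed form bounds when only $r_X$ is restricted. When both are restricted, they assume a scalar omitted variable, compute breakdown points numerically, and leave the vector case to future work (their Section 3.3).

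The vector case matters because the formal justification for these parameters (Diegert, Masten, and Poirier 2026b) involves many omitted variables. It also does not reduce to the scalar case, since the two equations involve two different indices. We therefore ask

> Which values of the coefficient are consistent with bounds on $r_X$ and $r_Y$ when the number of omitted variables is unrestricted?

and

> How much of the robustness found with one omitted variable comes from assuming that there is only one?

Our approach comes from Masten and Poirier's (2026) study of Oster's parameter. They fix a candidate coefficient and complete the covariance matrix so as to rationalize it. They then show that nearly collinear completions can produce large biases at moderate values of a ratio-type sensitivity parameter. As a result, the amount of selection needed to change a sign can be far below the amount needed to reach zero. We use near collinearity twice. Between the treatment and the covariates, it produces the same kind of asymptote. Between a second omitted variable and the controls, it separates DMP's two restrictions, which leads to a closed form.

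In Section 2 we derive the identified set and show that two omitted variables generate all of it. One implication is that, when the endogeneity of the controls is unrestricted, the assumption $r_Y\le1$ has essentially no identifying power. In Section 3 we compute the explain away and sign change breakdown points and give a necessary and sufficient condition for them to differ.

In Section 4 we obtain a closed form for DMP's scalar model, for bounds below one, and use it to answer the second question. In Section 5 we rule out nearly collinear omitted variables and show that the problem then becomes an exact convex program. We also allow for instruments and multiple treatments there. Section 6 gives numerical examples and Section 7 concludes. All proofs are in the appendix.

Several ingredients have precedents. The bound for a single equation (Lemma 2) underlies DMP's analysis of $r_X$. Cauchy–Schwarz bounds on the bias appear in Cinelli and Hazlett (2020) and Chernozhukov et al. (2022). Inverting a hypothesis about the coefficient goes back to Anderson and Rubin (1949). Krauth (2016) also obtains an identified set that becomes unbounded at a finite level of relative selection. Cinelli and Hazlett (2025) and Freidling and Zhao (2025) study instrumental variables using partial R-squareds.

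## 2 Setup and Identification Analysis

Throughout, we treat the distribution of the observed variables as known.

### 2.1 The Long and Medium Regressions

Let $Y$ be an outcome, $X$ a treatment, $W_1\in\mathbb R^{d_1}$ observed controls, and $W_2\in\mathbb R^{d_2}$ omitted variables. Write $W=(W_1,W_2)$, and let $A^{\perp B}$ be the residual from regressing $A$ on $(1,B)$.

**Assumption A1.** $\operatorname{var}(Y,X,W)$ is finite and positive definite, and $\operatorname{cov}(W_1,X)\ne0$.

Suppressing intercepts, the long regressions are

$$
Y=\beta_{\rm long}X+\gamma_1'W_1+\gamma_2'W_2+Y^{\perp X,W},\qquad X=\pi_1'W_1+\pi_2'W_2+X^{\perp W}.
$$

The parameter of interest is $\beta_{\rm long}$. The medium regression of $Y$ on $(1,X,W_1)$ has coefficients $(\beta_{\rm med},\gamma_{\rm med})$ and residual variance $v_Y$.

Our assumptions are invariant to invertible linear transformations of $W_1$, so we set $\operatorname{var}(W_1)=I$. For a candidate value $b$ of $\beta_{\rm long}$, define

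$$
\begin{aligned}
p&=\operatorname{cov}(W_1,X), & q(b)&=\operatorname{cov}(W_1,Y-bX)=\gamma_{\rm med}+(\beta_{\rm med}-b)p,\\
v_X&=\operatorname{var}(X^{\perp W_1}), & v(b)&=\operatorname{var}\big((Y-bX)^{\perp W_1}\big)=v_Y+(\beta_{\rm med}-b)^2v_X .
\end{aligned}
$$

The covariance of these two residuals is $\sigma(b)=(\beta_{\rm med}-b)v_X$. Our results use three unit-free quantities:

$$
\rho(b)=\frac{|\sigma(b)|}{\sqrt{v_Xv(b)}},\qquad F_X=\frac{\|p\|^2}{v_X},\qquad F(b)=\frac{\|q(b)\|^2}{v(b)}.
$$

Here $\rho(b)<1$ is the absolute partial correlation of $X$ and $Y-bX$ given $W_1$. The other two equal $R^2/(1-R^2)$ in the regressions of $X$ and of $Y-bX$ on $W_1$.

### 2.2 Measuring Relative Selection

DMP's parameters are $r_X=\operatorname{sd}(\pi_2'W_2)/\operatorname{sd}(\pi_1'W_1)$ and $r_Y=\operatorname{sd}(\gamma_2'W_2)/\operatorname{sd}(\gamma_1'W_1)$. Let $\bar r_X,\bar r_Y\in(0,\infty]$ be known, where $\infty$ means no restriction.

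**Assumption A2.** $\operatorname{sd}(\pi_2'W_2)\le\bar r_X\operatorname{sd}(\pi_1'W_1)$.

**Assumption A3.** $\operatorname{sd}(\gamma_2'W_2)\le\bar r_Y\operatorname{sd}(\gamma_1'W_1)$.

DMP also allow bounds on the correlation between the omitted variable and the controls. We place these on the two indices. Let $0\le\underline c\le\bar c\le1$ with $\underline c<1$.

**Assumption A4.** Each of $\pi_2'W_2$ and $\gamma_2'W_2$ is either zero or has multiple correlation with $W_1$ in $[\underline c,\bar c]$.

We say that endogeneity is *unrestricted* when $[\underline c,\bar c]=[0,1]$. Section 5.1 studies a stronger version of A4. Define

$$
k(r)=\sup_{c\in[\underline c,\bar c],\;c<1}\ \frac{r^2(1-c^2)}{\max\{1-rc,\,0\}^2},\qquad k(\infty)=\infty. \tag{1}
$$

If $r\bar c\ge1$ then $k(r)=\infty$. Otherwise the derivative in $c$ has the sign of $r-c$, so the supremum is attained at the point of $[\underline c,\bar c]$ nearest to $r$. Thus $k$ is an increasing bijection from $(0,1/\bar c)$ to $(0,\infty)$. With unrestricted endogeneity, $k(r)=r^2/(1-r^2)$ for $r<1$. With exogenous controls, $k(r)=r^2$.

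Write $k_X=k(\bar r_X)$ and $k_Y=k(\bar r_Y)$. We use the convention $\infty\cdot0=\infty$.

### 2.3 The Identified Set

Let $\mathcal B_{d_2}$ be the set of values of $\beta_{\rm long}$ generated by distributions of $(Y,X,W_1,W_2)$ that have $W_2\in\mathbb R^{d_2}$, match the observed distribution, and satisfy A1–A4. Our main result is the following.

**Theorem 1.** $\mathcal B_1\subseteq\mathcal B_2$, and $\mathcal B_{d_2}=\mathcal B_2$ for all $d_2\ge2$. The set $\mathcal B_2$ contains every $b$ with $q(b)\neq0$ and

$$
\rho(b)^2<\min\{1,k_XF_X\}\cdot\min\{1,k_YF(b)\}. \tag{2}
$$

Conversely, every element of $\mathcal B_2$ satisfies (2) with a weak inequality.

Let $m=\min\{1,k_XF_X\}$. Then (2) is the pair of quadratic inequalities

$$
(\beta_{\rm med}-b)^2v_X<m\,v(b),\qquad(\beta_{\rm med}-b)^2v_X<m\,k_Y\|q(b)\|^2. \tag{3}
$$

When $\gamma_{\rm med}\ne0$, the two directions of the theorem differ by at most five points.

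The first inequality in (3) says that

$$
|\beta_{\rm med}-b|<\bar B:=\sqrt{\frac{v_Y}{v_X}\cdot\frac m{1-m}},
$$

with $\bar B=\infty$ if $m=1$. With unrestricted endogeneity this is the interval in DMP's Theorem 1.

The second inequality is the contribution of the outcome restriction, and it has two notable features. First, with unrestricted endogeneity, $k_Y=\infty$ whenever $\bar r_Y\ge1$. Assuming that the unobservables matter no more for the outcome than the observables then removes at most three points from the identified set. Second, when $mk_YF_X>1$ the inequality defines the *complement* of a bounded, possibly empty, interval. The identified set can therefore have two pieces.

#### Intuition

The argument has three steps.

1. A candidate $b$ equals $\beta_{\rm long}$ exactly when the treatment index and the index for $Y-bX$ have covariance $\sigma(b)$ after partialling out $W_1$. Given their variances, this covariance is largest when the two residualized indices are proportional.

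2. A2 and A3 cap those variances at $k_X\|p\|^2$ and $k_Y\|q(b)\|^2$. To reach its cap, the treatment index must load on $W_1$ in the direction $-p$, which inflates $\pi_1$. The outcome index must load in the direction $-q(b)$.

3. The worst case thus needs proportional residuals but different loadings on $W_1$. One omitted variable generally cannot provide both. Now add a second one that is nearly a linear function of $W_1$. Including it in the outcome index changes that index's loading freely and barely changes its residual. Both caps can then be approached at once.

## 3 The Robustness of the Sign of $\beta_{\rm long}$

### 3.1 Breakdown Points under a Common Bound

Set $\bar r_X=\bar r_Y=\bar r$. In the terminology of Masten and Poirier (2026), the *explain away* and *sign change* breakdown points are

$$
r^{\rm ea}_{d_2}=\inf\{\bar r:0\in\mathcal B_{d_2}\},\qquad r^{\rm sign}_{d_2}=\inf\{\bar r:b\,\beta_{\rm med}\le0\text{ for some }b\in\mathcal B_{d_2}\}.
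$$

Let $r^\infty$ solve $k(r^\infty)=1/F_X$. With unrestricted endogeneity, $r^\infty=\sqrt{1-R^2_{X\sim W_1}}$.

**Proposition 1.** For every $d_2\ge1$, if $\min\{\bar r_X,\bar r_Y\}>r^\infty$ then $\mathcal B_{d_2}$ contains all $b$ with $|b|$ sufficiently large. Hence $r^{\rm sign}_{d_2}\le r^\infty$.

This ceiling does not involve the outcome. As $X$ becomes collinear with $W$, the coefficient can diverge. Then $Y-bX$ is dominated by $-bX$, so $r_Y$ converges to $r_X$ and the outcome restriction adds nothing.

For $b\ne\beta_{\rm med}$, define

$$
t(b)=\frac{(\beta_{\rm med}-b)^2\|p\|^2}{\|q(b)\|^2},\qquad K(b)=\frac{\max\{\rho(b)^2,\ t(b),\ \sqrt{t(b)}\}}{F_X}.
$$

Both are infinite if $q(b)=0$. We set $t(\pm\infty)=1$, which is the limiting value.

**Theorem 2.** Suppose $\beta_{\rm med}\ne0$ and $q(0)\ne0$. Then

$$
k(r^{\rm ea}_2)=K(0),\qquad r^{\rm sign}_2=\min\{r^{\rm ea}_2,\ r^\infty\}.
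$$

The two breakdown points differ if and only if $\|q(0)\|<|\beta_{\rm med}|\,\|p\|$.

The condition compares the standard deviations of the fitted values from regressing $Y$ and $\beta_{\rm med}X$ on $W_1$. When it holds, the breakdown points also differ in the scalar model, because $r_1^{\rm sign}\le r^\infty<r_2^{\rm ea}\le r_1^{\rm ea}$.

Masten and Poirier (2026, Section 5.2) remark that the two breakdown points coincide under DMP's parameterization. This is correct when only $r_X$ is bounded. Theorem 2 shows that it can fail once $r_Y$ is bounded too.

### 3.2 Separate Bounds and Magnitude Restrictions

Researchers may choose $\bar r_X$ and $\bar r_Y$ separately. They may also assume that $|\beta_{\rm long}-\beta_{\rm med}|\le M$, where $M=\infty$ is allowed.

**Corollary 1.** Suppose $d_2\ge2$, $\beta_{\rm med}>0$, and $q(0)\ne0$. Fix $\bar r_X$ and $M$ such that $B^*:=\min\{\bar B,M\}>\beta_{\rm med}$. The infima of the values of $k_Y$ at which the identified set contains zero, and at which it contains a nonpositive number, are respectively

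$$
\frac{t(0)}{mF_X}\qquad\text{and}\qquad\frac{\min\{t(0),\ t(\beta_{\rm med}-B^*)\}}{mF_X}.
$$

If $B^*<\beta_{\rm med}$, no value of $\bar r_Y$ overturns the sign. Otherwise, each point on the breakdown frontier requires evaluating only two candidate coefficients.

## 4 The Cost of Assuming One Omitted Variable

In this section endogeneity is unrestricted. For $b\ne\beta_{\rm med}$ with $q(b)\ne0$, let $\varphi$ be the angle between $p$ and $\sigma(b)q(b)$, and define

$$
\theta=\frac{|\sigma(b)|}{\|p\|\,\|q(b)\|},\qquad G=\sqrt{k_Xk_Y},\qquad\Pi=\frac G\theta,\qquad\xi=\max\{\Pi,\ k_XF_X,\ k_YF(b)\}.
$$

**Theorem 3.** Suppose $\bar r_X,\bar r_Y<1$, $b\ne\beta_{\rm med}$, and $q(b)\ne0$. Then $b\in\mathcal B_1$ if $\xi<\Pi^2$ and

$$
\sqrt{(\xi-1)(\Pi^2/\xi-1)}+\sqrt{\Pi^2+2G\Pi\cos\varphi+G^2}>\sqrt{(1+k_X)(1+k_Y)}. \tag{4}
$$

Conversely, if $b\in\mathcal B_1$ then both inequalities hold weakly.

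The condition $\xi<\Pi^2$ is a rearrangement of (2). So (4) is precisely the extra restriction obtained by assuming one omitted variable. With a common bound and $\xi=\Pi$, the two inequalities reduce to

$$
\theta<\bar r^2\big(1+k(\bar r)\cos^2(\varphi/2)\big). \tag{5}
$$

At $\varphi=0$ this is the condition for two omitted variables. At $\varphi=\pi$ it is the condition for exogenous controls. Thus the scalar assumption can act like the exogeneity assumption that DMP's method is designed to avoid.

**Corollary 2.**

1. If $\beta_{\rm med}\ne0$ and $q(0)\ne0$, then $r_2^{\rm sign}\le r_1^{\rm sign}\le\sqrt2\,r_2^{\rm sign}$. The constant $\sqrt2$ cannot be reduced.
2. Fix $\bar r_Y=1$. For every $\varepsilon>0$ there is an observed distribution for which changing the sign requires $\bar r_X\ge1-\varepsilon$ with one omitted variable, but is possible at $\bar r_X=\varepsilon$ with two.

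## 5 Extensions

### 5.1 Ruling Out Nearly Collinear Omitted Variables

A4 restricts only the two indices, so other combinations of the omitted variables may be nearly collinear with $W_1$. The following assumption excludes this. Let $\bar c\in(0,1)$ and $\bar\kappa=\bar c/\sqrt{1-\bar c^2}$.

**Assumption A5.** Every nonzero linear combination of $W_2$ has multiple correlation with $W_1$ at most $\bar c$.

The two equations no longer separate under A5. In addition, A2 and A3 are nonconvex restrictions when their bounds exceed one. Even so, the standard semidefinite relaxation (see Vandenberghe and Boyd 1996) is exact. We write $\preceq$ for the positive semidefinite order.

**Theorem 4.** Replace A4 with A5. Suppose $d_1,d_2\ge2$ and $\bar r_X,\bar r_Y<\infty$. Then $b$ is in the identified set if and only if there are symmetric $2\times2$ matrices $H,N$ and a $d_1\times2$ matrix $C=(a,g)$ such that

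$$
\begin{gathered}
H_{12}=\sigma(b),\qquad H_{11}<v_X,\qquad H_{22}<v(b),\qquad C'C\preceq N\preceq\bar\kappa^2H,\\
H_{11}+N_{11}\le\bar r_X^2\big(\|p\|^2-2p'a+N_{11}\big),\\
H_{22}+N_{22}\le\bar r_Y^2\big(\|q(b)\|^2-2q(b)'g+N_{22}\big).
\end{gathered} \tag{6}
$$

This is a convex feasibility problem. Projecting $a$ and $g$ onto the span of $p$ and $q(b)$ preserves feasibility, so it has at most nine unknowns, whatever the number of covariates. The asymptote remains: Proposition 1 also holds under A5, with $\underline c=0$ in (1).

### 5.2 Instruments and Multiple Treatments

Now let $X$ be a vector and let $Z$ be a vector of instruments, which may share components with $X$. Suppose the distinct components of $(Y,X,Z,W)$ have a finite, positive definite variance matrix, and that $Y$ is not a component of $X$ or $Z$. The instruments are valid given all the covariates:

$$
\operatorname{cov}\big(Z,(Y-\beta_{\rm long}'X)^{\perp W}\big)=0. \tag{7}
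$$

We impose no relevance condition. Setting $Z=X$ gives OLS with several treatments.

Apply A3 and A4 to the regression of $Y-\beta_{\rm long}'X$ on $W$. Apply A2 and A4, with bound $\bar r_Z$, to the regression of every linear combination of $Z$ on $W$. Define $q(b)$ and $v(b)$ as before, and let

$$
P=\operatorname{cov}(W_1,Z),\qquad V_Z=\operatorname{var}(Z^{\perp W_1}),\qquad\sigma(b)=\operatorname{cov}(Z^{\perp W_1},Y-b'X).
$$

**Theorem 5.** Suppose $d_2\ge2$ and $P$ has full column rank. The identified set contains every $b$ with $q(b)\ne0$ and

$$
\max\left\{\sigma(b)'V_Z^{-1}\sigma(b),\ \frac{\sigma(b)'(P'P)^{-1}\sigma(b)}{k(\bar r_Z)}\right\}<\min\big\{v(b),\ k_Y\|q(b)\|^2\big\}. \tag{8}
$$

Conversely, every element of the identified set satisfies (8) with a weak inequality.

Two omitted variables therefore attain these bounds for any number of treatments and instruments.

## 6 Numerical Illustrations

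Both examples are stylized and leave endogeneity unrestricted.

#### Sign Changes

Let $d_1=1$, $p=2$, $q(0)=1/3$, and $v_X=v_Y=\beta_{\rm med}=1$. By Theorem 2, the explain away breakdown point is $3/\sqrt{10}\approx0.95$, while the sign change breakdown point is $1/\sqrt5\approx0.45$. At $\bar r=1/\sqrt2$, the identified set is, up to endpoints,

$$
(-\infty,-2/3)\cup(4/9,\infty).
$$

The gap is not due only to extreme coefficients. The value $b=-1$, the mirror image of the baseline, enters the set at $\bar r=6/\sqrt{85}\approx0.65$.

#### The Number of Omitted Variables

Let $F_X=0.02$, $F(0)=0.08$, $\rho(0)=0.2$, and $\cos\varphi=-0.2$ at $b=0$. Theorem 1 and inequality (5) give the following explain away breakdown points.

| Restrictions | Omitted variables | Breakdown point |
|---|---|---|
| $r_X\le\bar r$ | Two or more | 0.816 |
| $r_X\le\bar r$ and $r_Y\le1$ | Two or more | 0.816 |
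| $r_X\le\bar r$ and $r_Y\le\bar r$ | Two or more | 0.913 |
| $r_X\le\bar r$ and $r_Y\le\bar r$ | One | 0.958 |

About a third of the apparent gain from restricting the outcome equation comes from the scalar assumption.

## 7 Conclusion

We derived the identified set under joint bounds on $r_X$ and $r_Y$ for any number of omitted variables. A second omitted variable can enlarge this set substantially, and further ones do not enlarge it. Unless researchers have a specific reason to believe that only one variable is missing, we recommend that they report the set in Theorem 1 and the sign change breakdown point in Theorem 2. Both depend only on the covariance matrix of the observed variables. Theorem 4 shows how much the conclusions improve when nearly collinear omitted variables are excluded. Our results concern identification, and we have not addressed sampling uncertainty.

## Appendix: Proofs

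### Preliminary Results

We work in the model of Section 5.2, which contains the model of Section 2 as the case $Z=X\in\mathbb R$. Fix $b$ and drop it from the notation. Let $T=(Z',\,Y-b'X)'$ and

$$
\Omega=\operatorname{var}(T^{\perp W_1})=\begin{pmatrix}V_Z&\sigma\\ \sigma'&v\end{pmatrix}\succ0.
$$

An invertible linear transformation of $W_2$ changes none of the assumptions. We may therefore write $W_2=U'W_1+E$, where $\operatorname{var}(E)=I$ and $\operatorname{cov}(W_1,E)=0$. Let $D=\operatorname{cov}(E,T)=(D_Z,d)$, where $d$ is the last column.

**Lemma 1.** In the regression of $T$ on $(1,W)$, the coefficients on $W_2$ are $D$, those on $W_1$ are $(P,q)-UD$, and the residual variance is $\Omega-D'D\succ0$. Conversely, every pair $(U,D)$ with $D'D\prec\Omega$ arises from some $W_2$ that is consistent with the observed distribution and keeps the joint variance matrix positive definite.

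*Proof.* Regress $T$ on the orthonormal vector $(W_1,E)$ and substitute $E=W_2-U'W_1$. This gives the first claim.

For the converse, note that $D'D\prec\Omega$ implies $I-D\Omega^{-1}D'\succ0$. Let $\epsilon$ be a standard normal vector independent of the observed variables, and set

$$
E=D\Omega^{-1}T^{\perp W_1}+(I-D\Omega^{-1}D')^{1/2}\epsilon,\qquad W_2=U'W_1+E.
$$

Then $\operatorname{var}(E)=I$, $\operatorname{cov}(W_1,E)=0$, and $\operatorname{cov}(E,T)=D$. The joint variance matrix is positive definite because the coefficient on $\epsilon$ is invertible. ∎

Equation (7) holds at $b$ exactly when $\Omega-D'D$ is block diagonal. For $Z=X$, this says that $b$ is the long OLS coefficient. An index $x'W_2$ has variance $\|x\|^2+\|Ux\|^2$, of which $W_1$ explains $\|Ux\|^2$. So $b$ is in the identified set if and only if some $(U,D)$ satisfies the following conditions.

- **(C1)** $D_Z'd=\sigma$, $\ D_Z'D_Z\prec V_Z$, and $\|d\|^2<v$.
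- **(C2)** $\|x\|^2+\|Ux\|^2\le\bar r^2\|y-Ux\|^2$, both for $(x,y,\bar r)=(d,q,\bar r_Y)$ and for $(x,y,\bar r)=(D_Z\lambda,P\lambda,\bar r_Z)$ with any $\lambda$.
- **(C3)** $\|Ux\|/\sqrt{\|x\|^2+\|Ux\|^2}\in[\underline c,\bar c]$ for each such $x\ne0$.

Under A5, (C3) is replaced by the operator norm bound $\|U\|\le\bar\kappa$. When $\sigma=0$, the choice $U=0$ and $D=0$ satisfies all of these conditions. In the model of Section 2 we write $D=(d_X,d_Y)$.

**Lemma 2.**

1. (C2) and (C3) imply $\|x\|^2\le k(\bar r)\|y\|^2$.
2. If $z>0$ and $z^2<k(\bar r)$, there is a $c\in[\underline c,\bar c]$ with $c<1$ such that $\kappa=c/\sqrt{1-c^2}$ satisfies $z\sqrt{1+\kappa^2}<\bar r(1+\kappa z)$.

*Proof.* For part 1, assume $x\ne0$ and $k(\bar r)<\infty$, since otherwise the claim is trivial. Let $s^2=\|x\|^2+\|Ux\|^2$ and $c=\|Ux\|/s<1$. Then $\bar rc<1$. By (C2) and the triangle inequality, $s\le\bar r(\|y\|+cs)$. Hence

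$$
\|x\|^2=(1-c^2)s^2\le\frac{\bar r^2(1-c^2)}{(1-\bar rc)^2}\|y\|^2\le k(\bar r)\|y\|^2.
$$

Part 2 is trivial if $\bar r=\infty$. Otherwise the required inequality is equivalent to $z(1-\bar rc)<\bar r\sqrt{1-c^2}$. This holds for some admissible $c$ by (1). ∎

### Section 2

We prove Theorem 5 first, since it contains most of Theorem 1.

*Proof of Theorem 5.* **Necessity.** Let $\eta=\|d\|^2$. By (C1) and Lemma 2, $\eta\le\min\{v,k_Y\|q\|^2\}$. For every $\lambda$,

$$
(\lambda'\sigma)^2\le\eta\|D_Z\lambda\|^2\le\eta\min\{\lambda'V_Z\lambda,\ k(\bar r_Z)\|P\lambda\|^2\}.
$$

Taking $\lambda=V_Z^{-1}\sigma$ and $\lambda=(P'P)^{-1}\sigma$ shows that the left side of (8) is at most $\eta$.

**Sufficiency.** Assume $\sigma\ne0$. Choose $\eta_0<\eta$, both strictly between the two sides of (8). With two omitted variables, set

$$
D_Z=\begin{pmatrix}\sigma'/\sqrt{\eta_0}\\0\end{pmatrix},\qquad d=\begin{pmatrix}\sqrt{\eta_0}\\ \sqrt{\eta-\eta_0}\end{pmatrix}.
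$$

Then $D_Z'd=\sigma$ and $\|d\|^2=\eta<v$. Also $\sigma\sigma'/\eta_0\prec V_Z$, because $\sigma'V_Z^{-1}\sigma<\eta_0$. So (C1) holds.

Let $\omega=P(P'P)^{-1}\sigma/\sqrt{\eta_0}$, so that $0<\|\omega\|^2<k(\bar r_Z)$. Apply part 2 of Lemma 2 with $z=\|\omega\|$ and $\bar r=\bar r_Z$ to obtain $\kappa_1$. Apply it with $z=\sqrt\eta/\|q\|$ and $\bar r=\bar r_Y$ to obtain $\kappa_2$. Define $U=(u_1,u_2)$ by

$$
u_1=-\kappa_1\frac\omega{\|\omega\|},\qquad Ud=-\kappa_2\sqrt\eta\,\frac q{\|q\|}.
$$

The second equation determines $u_2$ because $\eta>\eta_0$. Condition (C3) holds by the choice of $\kappa_1$ and $\kappa_2$.

For the outcome equation, (C2) reads $\sqrt\eta\sqrt{1+\kappa_2^2}\le\bar r_Y(\|q\|+\kappa_2\sqrt\eta)$, which holds by the choice of $\kappa_2$.

For the instruments, fix $\lambda$ and let $s=\omega'P\lambda=\sigma'\lambda/\sqrt{\eta_0}$. Then $x=(s,0)'$, $Ux=su_1$, and $\|x\|^2+\|Ux\|^2=s^2(1+\kappa_1^2)$. Projecting onto $\omega/\|\omega\|$ gives

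$$
\|P\lambda-su_1\|\ge|s|\big(1/\|\omega\|+\kappa_1\big).
$$

So (C2) holds by the choice of $\kappa_1$.

For $d_2>2$, append zero rows to $D$ and zero columns to $U$. ∎

*Proof of Theorem 1.* Appending zeros shows that $\mathcal B_{d_2}$ is increasing in $d_2$. Given a solution $(U,D)$ with $d_2>2$, let $Q$ have two orthonormal columns whose span contains $d_X$ and $d_Y$. The pair $(UQ,Q'D)$ has the same values of $D'D$ and $UD$, so it is a solution with two omitted variables.

Finally, for $Z=X\in\mathbb R$ the left side of (8) is $\rho^2v/\min\{1,k_XF_X\}$ and the right side is $v\min\{1,k_YF(b)\}$. So (8) is (2). ∎

### Section 3

*Proof of Proposition 1.* It suffices to take $d_2=1$ and a common finite bound $\bar r>r^\infty$. Since $v_X/\|p\|^2<k(\bar r)$, Lemma 2 gives a $\kappa$ such that $u=-\kappa p/\|p\|$ satisfies

$$
v_X(1+\|u\|^2)<\bar r^2\|p-u\sqrt{v_X}\|^2. \tag{9}
$$

For $B=\beta_{\rm med}-b\ne0$, set $U=u$, $d_X=\sqrt{\rho(b)v_X}$, and $d_Y=\sigma(b)/d_X$. Then $d_X^2<v_X$ and $d_Y^2=\rho(b)v(b)<v(b)$, so (C1) holds. Condition (C3) holds by construction, as does A5 when it is imposed.

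As $|b|\to\infty$, we have $d_X\to\sqrt{v_X}$, $d_Y/B\to\sqrt{v_X}$, and $q(b)/B\to p$. Divide the outcome inequality in (C2) by $B^2$. Both inequalities in (C2) then converge to the strict inequality (9), so they hold for large $|b|$. ∎

The next two proofs use one observation. Suppose $\beta_{\rm med}>0$ and $B=\beta_{\rm med}-b>0$. Then

$$
\frac1{t(b)}=\frac{\|p+\gamma_{\rm med}/B\|^2}{\|p\|^2}
$$

is convex in $1/B$. For any $B^*\in(\beta_{\rm med},\infty]$, it follows that

$$
t(b)\ge\min\{t(0),\ t(\beta_{\rm med}-B^*)\}\qquad\text{for all }b\in[\beta_{\rm med}-B^*,0]. \tag{10}
$$

*Proof of Theorem 2.* Replacing $Y$ by $-Y$ if needed, assume $\beta_{\rm med}>0$. With a common finite value $k$, the right side of (2) is $\min\{1,\,kF_X,\,kF(b),\,k^2F_XF(b)\}$. Since $\rho(b)^2/F(b)=t(b)/F_X$, inequality (2) is equivalent to $K(b)<k$, and its weak version is equivalent to $K(b)\le k$. Theorem 1 therefore gives

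$$
k(r_2^{\rm ea})=K(0),\qquad k(r_2^{\rm sign})=\inf_{b\le0}K(b).
$$

Apply (10) with $B^*=\infty$. There are two cases.

- If $t(0)\le1$, then $t(b)\ge t(0)$ and $\rho(b)\ge\rho(0)$ for all $b\le0$. The infimum is $K(0)$, which is at most $1/F_X$.
- If $t(0)>1$, then $t(b)\ge1$ for all $b\le0$, so $K(b)\ge1/F_X$. Also $K(b)\to1/F_X$ as $b\to-\infty$. The infimum is $1/F_X$, which is less than $K(0)$.

Finally, $t(0)>1$ is the inequality $\|q(0)\|<|\beta_{\rm med}|\,\|p\|$. ∎

*Proof of Corollary 1.* The second inequality in (3) is $t(b)<mk_YF_X$. The first inequality and the magnitude restriction both hold on $(\beta_{\rm med}-B^*,0]$. No value below $\beta_{\rm med}-B^*$ is feasible. By (10) and continuity, the infimum of $t$ over these nonpositive values is $\min\{t(0),t(\beta_{\rm med}-B^*)\}$. Both claims now follow from Theorem 1. ∎

### Section 4

When $d_2=1$ and $\sigma\ne0$, the numbers $d_X$ and $d_Y$ are nonzero with product $\sigma$, and $U=u$ is a vector. Let $\tilde p=p/d_X$ and $\tilde q=q/d_Y$. Then (C2) becomes

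$$
1+\|u\|^2\le\bar r_X^2\|\tilde p-u\|^2,\qquad1+\|u\|^2\le\bar r_Y^2\|\tilde q-u\|^2. \tag{11}
$$

If $q\ne0$, the angle between $\tilde p$ and $\tilde q$ is $\varphi$, and $\|\tilde p\|\,\|\tilde q\|=1/\theta$.

*Proof of Theorem 3.* Let $\xi_X=k_X\|\tilde p\|^2$ and $\xi_Y=k_Y\|\tilde q\|^2$. The choices of $(d_X,d_Y)$ allowed by (C1) correspond to the pairs with

$$
\xi_X\xi_Y=\Pi^2,\qquad\xi_X>k_XF_X,\qquad\xi_Y>k_YF(b). \tag{12}
$$

Such pairs exist because $k_XF_X\cdot k_YF(b)=\rho^2\Pi^2<\Pi^2$. The infimum of $\xi^*=\max\{\xi_X,\xi_Y\}$ over these pairs is $\xi$.

Completing the square in (11) gives

$$
\|u+k_X\tilde p\|^2\le(1+k_X)(\xi_X-1),\qquad\|u+k_Y\tilde q\|^2\le(1+k_Y)(\xi_Y-1).
$$

Both balls are nonempty if and only if $\xi^*\le\Pi^2$. In that case, they intersect if and only if the distance between their centers is at most the sum of their radii. Define

$$
w=\sqrt{(\xi_X-1)(\xi_Y-1)},\qquad G_+=\sqrt{(1+k_X)(1+k_Y)},\qquad L=\sqrt{\Pi^2+2G\Pi\cos\varphi+G^2}.
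$$

The squared distance between the centers is $k_X\xi_X+k_Y\xi_Y-2G\Pi\cos\varphi$. Subtracting it from the squared sum of the radii leaves

$$
\xi_X+\xi_Y-2-k_X-k_Y+2G_+w+2G\Pi\cos\varphi=L^2-(w-G_+)^2.
$$

The equality uses $\xi_X+\xi_Y=\Pi^2+1-w^2$ and $k_X+k_Y=G_+^2-1-G^2$.

So the balls intersect exactly when $|w-G_+|\le L$. The inequality $w-G_+\le L$ always holds, because $w\le\Pi-1$, $G_+\ge G$, and $L\ge\Pi-G$. What remains is $w+L\ge G_+$.

Now $w^2=(\xi^*-1)(\Pi^2/\xi^*-1)$ is continuous and decreasing in $\xi^*\in[\Pi,\Pi^2]$. If $b\in\mathcal B_1$, then $\xi\le\xi^*\le\Pi^2$ and (4) holds weakly. If both inequalities in the theorem are strict, any pair in (12) with $\xi^*$ close enough to $\xi$ gives intersecting balls. Hence $b\in\mathcal B_1$. ∎

*Proof of Corollary 2.* **Part 1.** The first inequality follows from $\mathcal B_1\subseteq\mathcal B_2$.

For the second, take $b\ne\beta_{\rm med}$ and suppose $\bar r^2>K(b)$. Then

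$$
\sigma^2<\min\{v_X,\bar r^2\|p\|^2\}\cdot\min\{v,\bar r^2\|q\|^2\}.
$$

Choose scalars $d_X,d_Y$ with product $\sigma$ whose squares lie below the two factors, and set $U=0$. This shows that $b\in\mathcal B_1$.

Let $K^*$ be the infimum of $K(b)$ over $b$ with $b\,\beta_{\rm med}\le0$. The previous step and Proposition 1 give $(r_1^{\rm sign})^2\le\min\{K^*,1\}$. The proof of Theorem 2 gives $(r_2^{\rm sign})^2=K^*/(1+K^*)$. The ratio of these two squares is therefore at most 2.

To see that the constant is sharp, note that any $p\ne0$, $q(0)$, $\beta_{\rm med}$, and $v_X,v_Y>0$ define a valid observed covariance matrix. For $f\in(0,1)$, take

$$
v_X=\beta_{\rm med}=1,\qquad\|p\|^2=f,\qquad v_Y=1/f,\qquad q(0)=-p/f.
$$

Then $K(0)=1<1/F_X$, so $r_2^{\rm sign}=1/\sqrt2$. Now let $\bar r<r^\infty=(1+f)^{-1/2}$ and $k=k(\bar r)<1/f$.

- For $b\in(-1/f,0]$, we have $\varphi=\pi$ and $\theta=(1-b)/(1+bf)\ge1$, so $\Pi\le k$. If $\xi\le\Pi^2$, the left side of (4) is at most $(\Pi-1)+(k-\Pi)$, which is less than $1+k$. Hence $b\notin\mathcal B_1$.
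- For $b\le-1/f$, we have $t(b)>1$, so $K(b)>1/f>k$. Hence $b\notin\mathcal B_2$.

Thus $r_1^{\rm sign}=(1+f)^{-1/2}$. The ratio $r_1^{\rm sign}/r_2^{\rm sign}$ tends to $\sqrt2$ as $f\to0$.

**Part 2.** Take $v_X=\beta_{\rm med}=1$, $\|p\|^2=f$, and $q(0)=0$. Suppose $b\le0$ belongs to $\mathcal B_1$ with $\bar r_Y=1$ and $\bar r_X<1$. Let $s=\sqrt{1+\|u\|^2}$. By (11) and the triangle inequality,

$$
\|\tilde p\|\ge\frac s{\bar r_X}-\|u\|\ge s\left(\frac1{\bar r_X}-1\right),\qquad\|\tilde q\|\ge s-\|u\|\ge\frac1{2s}.
$$

Since $\|\tilde p\|\,\|\tilde q\|=f|b|/(1+|b|)<f$, it follows that $\bar r_X>1/(1+2f)$. Choose $f$ so that this bound exceeds $1-\varepsilon$.

With two omitted variables, $k_Y=\infty$. By Theorem 1, negative values of $b$ near zero belong to $\mathcal B_2$ whenever $k_Xf>\rho(0)^2=1/(1+v_Y)$. For $v_Y$ large enough, this holds at $\bar r_X=\varepsilon$. ∎

### Section 5

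*Proof of Theorem 4.* **Necessity.** Given $(U,D)$, set $H=D'D$, $C=UD$, and $N=C'C$. Then (C1), (C2), and $\|U\|\le\bar\kappa$ imply (6).

**Sufficiency.** The case $\sigma=0$ was covered above. The conditions on $(U,D)$ are unchanged when $(\sigma,q,d_Y)$ change sign together. Likewise, (6) is unchanged when $(\sigma,q,g,H_{12},N_{12})$ change sign together. So assume $\sigma>0$.

Call a tuple $(\alpha,\eta,a,g)$ *admissible* if $\alpha<v_X$, $\eta<v$, and

$$
\|a\|^2\le\bar\kappa^2\alpha,\qquad\|g\|^2\le\bar\kappa^2\eta,\qquad\alpha+\|a\|^2\le\bar r_X^2\|p-a\|^2,\qquad\eta+\|g\|^2\le\bar r_Y^2\|q-g\|^2.
$$

For an admissible tuple, define

$$
h=\bar\kappa^{-2}\left[a'g+\sqrt{(\bar\kappa^2\alpha-\|a\|^2)(\bar\kappa^2\eta-\|g\|^2)}\right].
$$

Let $e=-p/\|p\|$ and $e^*=-q/\|q\|$, with $e^*=e$ if $q=0$. Admissibility is preserved when $a$ is replaced by a vector of the same length whose angle with $e$ is no larger. The same is true of $g$ and $e^*$.

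*Step 1: A tuple in a larger space.* Take a solution of (6). Stack $C$ on top of $(N-C'C)^{1/2}$ to obtain vectors $a^+,g^+\in\mathbb R^{d_1+2}$ with Gram matrix $N$. Pad $p$ and $q$ with zeros. Then $(H_{11},H_{22},a^+,g^+)$ is admissible, and $N\preceq\bar\kappa^2H$ implies that its value of $h$ is at least $\sigma$.

*Step 2: Returning to $\mathbb R^{d_1}$.* Let $\psi_0$, $\psi_1$, and $\psi_2$ be the angles between $e$ and $e^*$, between $a^+$ and $e$, and between $g^+$ and $e^*$. A zero vector is assigned angle zero. By the triangle inequality for angles, the angle between $a^+$ and $g^+$, when both are nonzero, is at least $\max\{\psi_0-\psi_1-\psi_2,0\}$.

Since $d_1\ge2$, there is a shortest arc of unit vectors from $e$ to $e^*$ in $\mathbb R^{d_1}$. Choose $a$ and $g$ with the same lengths as $a^+$ and $g^+$ and with directions on this arc. Place $a$ at angle $\psi_1^*=\min\{\psi_1,\psi_0\}$ from $e$, and $g$ at angle $\min\{\psi_2,\psi_0-\psi_1^*\}$ from $e^*$. The angle between these directions is exactly $\max\{\psi_0-\psi_1-\psi_2,0\}$. The new tuple is admissible and still has $h\ge\sigma$.

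*Step 3: Attaining $h=\sigma$.* Rotate $a$ to the direction $e$, and $g$ to the direction $e^*$, along the arc. Then scale the tuple to $(\tau^2\alpha,\tau^2\eta,\tau a,\tau g)$, with $\tau$ falling from one to zero. Scaling preserves admissibility, because

$$
\tau\sqrt{\alpha+\|a\|^2}\le\tau\bar r_X(\|p\|+\|a\|)\le\bar r_X\|p-\tau a\|,
$$

and likewise for $g$. Along this path $h$ is continuous and ends at zero. So some admissible tuple in $\mathbb R^{d_1}$ has $h=\sigma$.

*Step 4: Constructing $(U,D)$.* For that tuple, redefine

$$
C=(a,g),\qquad H=\begin{pmatrix}\alpha&\sigma\\ \sigma&\eta\end{pmatrix}.
$$

The matrix $\bar\kappa^2H-C'C$ has a nonnegative diagonal and zero determinant, so it is positive semidefinite. In particular $H\succeq0$. Let $D=H^{1/2}$ and $U=CD^\dagger$, where $D^\dagger$ is the Moore–Penrose inverse. From $C'C\preceq\bar\kappa^2D'D$ we obtain $UD=C$ and $\|U\|\le\bar\kappa$. Admissibility then gives (C1) and (C2). For $d_2>2$, append zeros as before. ∎
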